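\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fQ}{\mathfrak{Q}}
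\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\shom}{\mathscr{H}\!\mathit{om}}
\newcommand{\Quot}{\mathcal{Q}\mathit{uot}}
\newcommand{\GoodQuot}{\mathcal{Q}\mathit{uot}^{\operatorname{good}}}
\newcommand{\GoodHilb}{\mathcal{H}\!\mathit{ilb}^{\operatorname{good}}}

\title{Algebraicity and projectivity of good Hilbert functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the good Hilbert functor of a stack with a separated good or adequate moduli space is an algebraic space. The base is arbitrary, and nothing is assumed about the diagonal, the stabilizers or vector bundles. This comes from a valuative criterion that is necessary and sufficient for the algebraicity of Quot functors. For stacks with the resolution property and a projective good moduli space, we show that fixing the Hilbert function gives a projective scheme.
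\end{abstract}
\maketitle

\section{Introduction}

Let $\X$ be an algebraic stack of finite presentation over a scheme $S$, with a good moduli space $\phi\colon\X\to X$. The \emph{good Hilbert functor} $\GoodHilb_\X$ of S\ae d\'en St\aa hl \cite{SS} has as $T$-points the closed substacks $\Z\subseteq\X_T$ such that
\begin{itemize}
\item $\Z$ is flat and of finite presentation over $T$, and
\item the image $\phi_T(\Z)\subseteq X_T$ is proper over $T$.
\end{itemize}
The definition also makes sense for an adequate moduli space \cite{Alp14}, such as a GIT quotient by a reductive group in any characteristic. For a finitely presented sheaf $\cF$ on $\X$ there is likewise a functor $\GoodQuot_\X(\cF)$. It parametrizes the finitely presented $T$-flat quotients $\cQ$ of $\cF_T$ for which $\phi_T(\supp\cQ)$ is proper over $T$.

By \cite[Theorem~A]{SS}, the functor $\GoodHilb_\X$ is an algebraic space when $S$ is of finite type over a field, $X\to S$ is separated, and $\X$ has affine diagonal and the resolution property. Our main result says that only the separatedness matters.

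\begin{thmx}\label{thm:A}
Let $S$ be any scheme and let $\X$ be an algebraic stack of finite presentation over $S$. Suppose that $\X$ has a good or adequate moduli space $X$ that is separated and of finite type over $S$. Then $\GoodHilb_\X$, and more generally $\GoodQuot_\X(\cF)$ for every finitely presented $\cF$, is an algebraic space that is separated and locally of finite presentation over $S$.
\end{thmx}

If $S$ is noetherian, then $X$ is automatically of finite type \cite[Theorem~6.3.3]{Alp14}. For good moduli spaces we then also prove the converse (Proposition~\ref{prop:converse}). So over a noetherian base, \emph{the good Hilbert functor is an algebraic space if and only if the good moduli space is separated}.

\medskip
\noindent\textbf{Background.}
Hilbert and Quot functors of separated stacks are algebraic by work of Olsson and Starr \cite{OS,Ols}, while Lundkvist and Skjelnes showed that algebraicity fails for non-separated schemes \cite{LS}. Several results cover non-separated stacks. It is remarked in \cite{SS}, following Hall, that the theorem there extends to excellent bases. Alper, Hall and Rydh removed the need for the resolution property. They proved formal GAGA, and the algebraicity of Quot functors over $X$, for good moduli spaces $\X\to X$ with affine diagonal, first over a field \cite{AHR1} and then over more general bases \cite{AHR2}. Halpern-Leistner and Preygel proved that the stack of coherent sheaves is algebraic for flat formally proper stacks, which by definition satisfy a derived form of formal GAGA \cite{HLP}. For quotients by reductive groups in positive characteristic, a strong form of formal GAGA was conjectured, and proved in special cases, by Alper, Hall and Lim \cite{AHL}.

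These approaches algebraize all formal coherent sheaves. That is impossible in the generality of Theorem~\ref{thm:A}, since Geraschenko and Zureick-Brown found good moduli spaces for which formal GAGA fails \cite{GZB}.

\medskip
\noindent\textbf{This paper.}
We determine exactly what the Quot functor needs. Let $V$ be a valuation ring over $S$ with algebraically closed fraction field $K$, and let $x$ be a $K$-point of $\X_V$. The \emph{space of limits} $\Lim(x)$ is the special fiber of the normalization of $\X_V$ in $x\colon\spec K\to\X_V$. We call $\X\to S$ \emph{$\pi_0$-proper} if $\Lim(x)$ is always non-empty and connected. For a scheme, $\Lim(x)$ is the discrete set of extensions of $x$ to $V$, so this is the valuative criterion for properness.

\begin{thmx}\label{thm:B}
For an algebraic stack $\X$ of finite presentation over a scheme $S$, the following are equivalent.
\begin{enumerate}
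\item The morphism $\X\to S$ is $\pi_0$-proper.
\item For every $S$-scheme $S'$ and every finitely presented sheaf $\cF$ on $\X_{S'}$, the functor $\Quot(\cF)$ on $S'$-schemes of all flat and finitely presented quotients of $\cF$ is an algebraic space.
\end{enumerate}
\end{thmx}

Good and adequate moduli space morphisms are $\pi_0$-proper, and Theorem~\ref{thm:main} contains both Theorem~\ref{thm:A} and the implication (1)$\Rightarrow$(2). Its main ingredient is the following substitute for formal GAGA.

\begin{thmx}\label{thm:C}
Let $X$ be a proper algebraic space over a complete local noetherian ring, and let $\X\to X$ be $\pi_0$-proper. Then the completion functor $\Coh(\X)\to\Coh(\wh\X)$ is fully faithful, and its essential image is closed under subobjects and quotients.
\end{thmx}

The resolution property plays no role for algebraicity, but it does give boundedness. In Section~\ref{sec:proj} we attach to each quotient a Hilbert function $h$. Fixing $h$ gives an open and closed subspace $\Quot^h_\X(\cF)$ of $\GoodQuot_\X(\cF)$.

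\begin{thmx}\label{thm:D}
Let $S$ be noetherian. Let $\X$ be an algebraic stack of finite presentation over $S$ with the resolution property and with a good moduli space $X$ that is a locally closed subscheme of some $\PP^N_S$. Then $\Quot^h_\X(\cF)$ is a quasi-projective $S$-scheme for every coherent $\cF$ and every $h$. It is projective if $X$ is.
\end{thmx}

This unifies the quasi-projectivity of the multigraded Hilbert scheme \cite{HS}, of the invariant Hilbert scheme \cite{AB}, and of the Quot schemes of tame Deligne--Mumford quotient stacks \cite{OS}. Without the resolution property, a connected component of $\GoodHilb_\X$ need not even be quasi-compact (Example~\ref{ex:unbounded}). We do not treat projectivity for adequate moduli spaces.

\section*{Conventions and notation}

Algebraic stacks are those of \cite{Stacks}. All morphisms of finite type are assumed to be quasi-separated, but diagonals need not be separated. A stack is \emph{integral} if it is reduced and irreducible. A closed subset is \emph{proper} if it is proper with its reduced structure. We use the standard limit arguments of \cite[Appendix~B]{Ryd} freely.

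A \emph{presentation} of a quasi-compact and quasi-separated stack $\X$ consists of a smooth surjection $U\to\X$ and an \'etale surjection $U'\to U\times_\X U$, with $U$ and $U'$ affine. The two projections are $p_1,p_2\colon U'\to U$. If $W$ is an affine scheme over $\X$, then $\cF(W)$ is the module of sections of the pullback of $\cF$.

\section{Spaces of limits}\label{sec:limits}

A \emph{test ring} is a valuation ring $V$ whose fraction field $K$ is algebraically closed. It is strictly henselian, and all its residue fields are algebraically closed.

\begin{definition}
Let $\phi\colon\X\to X$ be a morphism of finite presentation from an algebraic stack to an algebraic space. Let $V$ be a test ring over $X$, write $\X_V=\X\times_X\spec V$, and let $x\colon\spec K\to\X_V$ be a $V$-morphism. Let $\N_x\to\X_V$ be the relative spectrum of the integral closure of $\cO_{\X_V}$ in $x_*\cO_{\spec K}$. The special fiber of $\N_x\to\spec V$ is denoted by $\Lim(x)$. We say that $\phi$ is \emph{$\pi_0$-proper} if $\Lim(x)$ is non-empty and connected for all $V$ and $x$.
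\end{definition}

Integral closure commutes with smooth base change, so $\N_x$ can be computed on a presentation. Being $\pi_0$-proper is stable under base change and \'etale local on $X$. It is a valuative analogue of the lifting of idempotents in the henselian pairs of \cite{AHR2}. We need the following case of the reduced fiber theorem.

\begin{theorem}[{\cite[Theorem~2.1$'$]{BLR}, \cite[\S3.5]{Tem}, \cite[I.3.4.7]{RG}}]\label{thm:rft}
Let $V$ be a test ring and $C$ a flat $V$-algebra of finite type such that $C_K$ is reduced. Then $C$ is of finite presentation, and the integral closure $C'$ of $C$ in $C_K$ is finite over $C$. Moreover, $C'=C$ if and only if $\spec C\to\spec V$ has reduced fibers.
\end{theorem}

\begin{lemma}\label{lem:N}
The morphism $\N_x\to\X_V$ is finite, and its image is the closure of $x$. The stack $\N_x$ is flat and of finite presentation over $V$, with reduced fibers and normal generic fiber. We have $V\subseteq\Gamma(\N_x,\cO)\subseteq K$.
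\end{lemma}
\begin{proof}
Choose a presentation of $\X_V$. The algebraic space $Y=U\times_{\X_V}\spec K$ is smooth and of finite type over $K$. Hence the integral closure of $\cO(U)_K$ in $\Gamma(Y,\cO)$ is normal and finite over $\cO(U)_K$. Write it as $C_K$ for a finite $\cO(U)$-subalgebra $C\subseteq\Gamma(Y,\cO)$. Then $\N_x\times_{\X_V}U=\spec C'$ in the notation of Theorem~\ref{thm:rft}. The assertions follow from that theorem and the definition.
\end{proof}

\begin{lemma}\label{lem:uc}
The following are equivalent.
\begin{enumerate}
\item The morphism $\phi$ is universally closed.
\item Every $\Lim(x)$ is non-empty.
\item Every $x$ extends to a section of $\X_V\to\spec V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:N} gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(1) is the valuative criterion \cite[Tag~0CLV]{Stacks}. Assume (2). To prove (3) we may suppose that $V\neq K$. Choose a presentation of $\X_V$ and lift $x$ to $u\in U(K)$. The closure of $p_2(p_1^{-1}(u))$ meets the special fiber of $U$. Thus there are a test ring $V'\subseteq K'$ dominating $V$ and a point $r\in U'(K')$ with $p_1(r)=u$ and $p_2(r)\in U(V')$. The existence of $r$ is an existential statement in the language of valued fields, with parameters in $K$. The theory of algebraically closed non-trivially valued fields is model complete \cite{Rob}, so such an $r$ exists with $V'=V$. Then $p_2(r)$ extends $x$.
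\end{proof}

Recall that a quasi-compact and quasi-separated stack over an affine base is \emph{adequately affine} if, for every surjection $\mathcal A\to\mathcal B$ of quasi-coherent algebras, each global section of $\mathcal B$ has a positive power that lifts to $\mathcal A$. Adequately affine morphisms to quasi-separated algebraic spaces are stable under base change \cite[Proposition~4.2.1]{Alp14}. Adequate moduli space morphisms, and in particular good ones, are adequately affine and universally closed \cite[Theorem~5.3.1]{Alp14}.

\begin{lemma}\label{lem:adequate}
If $X$ is quasi-separated and $\phi$ is adequately affine and universally closed, then $\phi$ is $\pi_0$-proper.
\end{lemma}
\begin{proof}
Since $\Lim(x)\neq\emptyset$, no non-unit of $V$ is invertible on $\N_x$. Hence $\Gamma(\N_x,\cO)=V$. An idempotent function on $\Lim(x)$ equals all its positive powers, so it lifts to $V$. It is therefore $0$ or $1$.
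\end{proof}

\begin{lemma}\label{lem:proper}
If $\phi$ is $\pi_0$-proper and $p\colon\Y\to\X$ is proper, representable and of finite presentation, then $\phi\circ p$ is $\pi_0$-proper.
\end{lemma}
\begin{proof}
Let $y$ be a $K$-point of $\Y_V$ and $x=p(y)$. The morphism $\N_y\to\X_V$ is proper and representable, and its Stein factorization is $\N_y\to\N_x\to\X_V$. So $\Lim(y)\to\Lim(x)$ is closed and surjective with connected fibers \cite[Tags~03H2, 0A1C]{Stacks}.
\end{proof}

\begin{example}
Let $G$ be any algebraic group over an algebraically closed field $k$. For $\X=BG$ we have $\N_x=(BG^0_{\mathrm{red}})_V$, so $BG$ is $\pi_0$-proper over $k$. Hence so is $[Y/G]$ for every proper $G$-scheme $Y$. On the other hand, $B\mathbb G_a$ is not formally proper in characteristic zero \cite[\S1.2]{HLP}.
\end{example}

The next result will let us work over an arbitrary base.

\begin{proposition}\label{prop:approx}
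Let $\X$ be of finite type over a noetherian ring $A_0$, and let $A=\varinjlim A_\lambda$ be a directed colimit of $A_0$-algebras. If $\X_A$ is $\pi_0$-proper over $A$, then $\X_{A_\lambda}$ is $\pi_0$-proper over $A_\lambda$ for some $\lambda$.
\end{proposition}
\begin{proof}
Fix a presentation of $\X$. Suppose that for each $\lambda$ there are a test ring $V_\lambda\subseteq K_\lambda$ over $A_\lambda$ and a point $x_\lambda\in U(K_\lambda)$ such that $\Lim(x_\lambda)$ is empty or disconnected. Choose an ultrafilter containing all the sets $\{\lambda:\lambda\geq\mu\}$. The ultraproduct $V$ of the $V_\lambda$ is a test ring over $A$, and the $x_\lambda$ define a point $x\in U(K)$. By assumption $\Lim(x)$ is non-empty and connected. Let $y$ be the canonical lift of $x$ to $\N_x$.

The stabilizer of $y$ is connected. Indeed, let $\spec C\to\N_x$ be a smooth cover and $Y$ its pullback along $y$. Then $C$ is integrally closed in $\Gamma(Y,\cO)$, so the generic fibers of $Y\to\spec C$ are geometrically connected. These fibers are torsors under the stabilizer.

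By Lemma~\ref{lem:N} there is a finitely generated $A_0$-subalgebra $D\subseteq V$ such that $\N_x$ descends to a stack $\N$, finite over $\X_D$ and flat over $D$ with geometrically reduced fibers. We may assume that $x\in U(D_d)$ for some non-zero $d\in D$, and that $y$ descends to a lift of $x$ over $D_d$. The inclusion $D\subseteq V$ is represented by $A_0$-homomorphisms $D\to V_\lambda$, defined for almost all $\lambda$, which carry $x$ to $x_\lambda$. Write $(\N_\lambda,y_\lambda)$ for the pullback of $(\N,y)$.

If a constructible subset of $\spec D$ contains the image of the closed point of $\spec V$, then it contains that of $\spec V_\lambda$ for almost all $\lambda$. The same holds for the generic points. The following conditions on geometric fibers are constructible, by \cite[IV, \S9]{EGA} applied to a presentation (see also \cite{Rom}). They therefore hold for almost all $\lambda$:
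\begin{enumerate}
\item[(a)] the special fiber of $\N_\lambda$ is non-empty and connected;
\item[(b)] the generic fiber of $\N_\lambda$ is normal, $y_\lambda$ is dense in it, and the stabilizer of $y_\lambda$ is connected.
\end{enumerate}

Fix such a $\lambda$. Since $\N_\lambda\to\X_{V_\lambda}$ is finite, $\N_{x_\lambda}$ is the normalization of $\N_\lambda$ in $y_\lambda$. Now let $\spec C\to\N_\lambda$ be a smooth cover and $Y$ its pullback along $y_\lambda$. By (b) and Theorem~\ref{thm:rft}, the ring $C$ is a finite product of normal domains. The space $Y$ is reduced. By (b) and generic flatness, $Y\to\spec C$ is flat and dominant with geometrically connected generic fibers. So the integral closure of $C$ in $\Gamma(Y,\cO)$ lies in a product of purely inseparable extensions of the fraction fields of these domains. As $C$ is normal, it follows that $\N_{x_\lambda}\to\N_\lambda$ is a homeomorphism. Then (a) contradicts the choice of $x_\lambda$.
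\end{proof}

\section{Artin's criteria}

Let $S$ be a scheme of finite type over $\ZZ$, and let $H$ be a contravariant functor from $S$-schemes to sets. Let $T$ be of finite type over $S$ and $u\in T$ a closed point. An element $\xi\in H(T)$ is \emph{versal at $u$} if $T\to H$ has the lifting property at $u$ for surjections of local artinian rings with residue field $\kappa(u)$.

\begin{theorem}[{\cite{Art}, \cite[Tag~07Y1]{Stacks}}]\label{thm:artin}
The functor $H$ is an algebraic space, locally of finite presentation over $S$, if the following conditions hold.
\begin{enumerate}
\item $H$ is a limit preserving sheaf in the \'etale topology.
\item The diagonal of $H$ is representable.
\item $H(A_1\times_{A_0}A_2)=H(A_1)\times_{H(A_0)}H(A_2)$ for local artinian rings $A_i$ of finite type over $S$, with $A_1\to A_0$ surjective.
\item The tangent spaces of $H$ at points of finite type are finite dimensional.
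\item The map $H(R)\to\varprojlim H(R/\m^{n+1})$ is surjective for every complete local noetherian ring $(R,\m)$ over $S$.
\item If $\xi\in H(T)$ is versal at a closed point, then it is versal at all closed points of a neighborhood.
\end{enumerate}
\end{theorem}

For Quot functors, conditions (1) and (3) are routine. Section~\ref{sec:uc} supplies what is needed for (2), (4) and (6), using only universal closedness. The connectedness of the spaces of limits enters in (5), which is the subject of Section~\ref{sec:gaga}.

\section{Universally closed stacks}\label{sec:uc}

We start with a weak form of Chow's lemma. The proof is a compactness argument on Riemann--Zariski spaces of a classical kind; compare \cite[\S3]{Tem}.

\begin{lemma}\label{lem:chow}
Let $X$ be a separated algebraic space of finite type over a noetherian ring $\Lambda$. Let $\X$ be integral and let $\phi\colon\X\to X$ be universally closed and of finite type. Then there are
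\begin{itemize}
\item an integral scheme $P$, proper over $X$, with a finite affine open cover $P=\bigcup P_j$ and $X$-morphisms $w_j\colon P_j\to\X$, and
\item a non-empty affine open $P^\circ\subseteq\bigcap P_j$ and a flat morphism $w\colon P^\circ\to\X$,
\end{itemize}
such that $w_j|_{P^\circ}\cong w$ for all $j$.
\end{lemma}
\begin{proof}
Let $\xi\colon\spec\Omega\to\X$ be a geometric generic point. Choose a finite surjection $X'\to X$ from a scheme \cite[Theorem~B]{Ryd}, and lift $\phi(\xi)$ to $X'(\Omega)$. Let $\mathcal V$ be the set of valuation rings of $\Omega$ to which this point of $X'$ extends. It is a finite union of Riemann--Zariski spaces, hence quasi-compact.

By Lemma~\ref{lem:uc}, the point $\xi$ extends to each $V\in\mathcal V$, and thus to a finitely generated $\Lambda$-subalgebra of $V$. By quasi-compactness there are finitely generated $\Lambda$-algebras $C_1,\dots,C_r\subseteq\Omega$ to which $\xi$ extends, such that every $V\in\mathcal V$ contains one of them. Choose a finitely generated $C_0\subseteq\Omega$, containing them all, over which these extensions become isomorphic. Let $Y_j$ be a projective closure of $\spec C_j$ over $\Lambda$. Let $P$ be the reduced closure of the image of $\spec\Omega$ in $X'\times_\Lambda\prod_{j=0}^rY_j$.

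Every point of $P$ is the center of some $V\in\mathcal V$. So the preimages $P_j$ of $\spec C_j$, for $1\leq j\leq r$, cover $P$. They come with morphisms $w_j$ to $\X$, which are $X$-morphisms because $X$ is separated. Over the preimage of $\spec C_0$ they are all isomorphic to one dominant morphism $w$. It remains to refine the cover and to choose $P^\circ$ by generic flatness.
\end{proof}

We write $P_{ij}=P_i\cap P_j$. These schemes are affine, as $P$ is separated.

\begin{lemma}[{\cite[Lemma~8.1]{HR}}]\label{lem:HR}
Let $B$ be a noetherian domain and $C\to C'$ a homomorphism of finitely generated $B$-algebras. Let $L'$ be a finite $C'$-module, $L\subseteq L'$ a finite $C$-submodule, and $N\subseteq L'$ a finite $B$-submodule. Then $L'/(L+N)$ becomes free after inverting a non-zero element of $B$.
\end{lemma}

Call a $B$-linear functor on $B$-modules \emph{generically free} if, for some non-zero $b\in B$ and some integer $r$, its restriction to $B_b$-modules is isomorphic to $M\mapsto M^{\oplus r}$. A transformation between two such functors is generically given by a matrix. So kernels, cokernels and fiber products of generically free functors are generically free.

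\begin{proposition}\label{prop:generic}
Let $\X$ be of finite type over a noetherian domain $B$. Let $\cE$ and $\cQ$ be coherent sheaves such that $\supp\cQ\to\spec B$ is universally closed. Then the functor $M\mapsto\Hom(\cE,\cQ\otimes_BM)$ is generically free.
\end{proposition}
\begin{proof}
We invert non-zero elements of $B$ without further comment. By generic flatness, applied to a finite presentation of $\cE$ on a chart, we may assume that $\shom(\cE,\cQ\otimes M)=\shom(\cE,\cQ)\otimes M$. So it suffices to prove that
\[T_\cF(M)=\Gamma(\X,\cF\otimes_BM)\]
is generically free when $\X$ is universally closed over $B$ and $\cF$ is coherent.

\emph{Step 1: $\X$ is integral and $\cF$ is torsion-free.} The latter means that no non-zero subsheaf of $\cF$ has nowhere dense support. Apply Lemma~\ref{lem:chow} with $X=\spec B$, and let $\iota\colon P^\circ\to P$ be the inclusion. Choose a coherent subsheaf $\cG\subseteq\iota_*w^*\cF$ whose restriction to each $P_j$ contains the image of $w_j^*\cF$. Since $P$ is proper over $B$, we may assume that $\Gamma(P,\cG\otimes M)=\Gamma(P,\cG)\otimes M$ for all $M$. By Lemma~\ref{lem:HR} we may assume that the maps $\cG(P_{ij})\otimes M\to\cG(P^\circ)\otimes M$ are injective. For $s\in T_\cF(M)$, the images of the $w_j^*s$ then glue. Thus $w^*s$ comes from $\Gamma(P,\cG)\otimes M$.

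Choose a presentation of $\X$ and an affine \'etale cover $W\to U\times_\X P^\circ$. The map $\cF(U)\to\cF(W)$ is injective, because $\cF$ is torsion-free and $w$ is flat. Let $N\subseteq\cF(W)$ be the image of $\Gamma(P,\cG)$ and put $N_1=N\cap\cF(U)$. These are finite $B$-modules. Let $\delta=p_1^*-p_2^*\colon\cF(U)\to\cF(U')$. By Lemma~\ref{lem:HR} we may assume that
\[\cF(W)/(\cF(U)+N),\qquad\cF(U)/N_1,\qquad\cF(U')/\delta(N_1)\]
are flat over $B$. We have seen that $s|_W$ comes from $N\otimes M$. Flatness of the first module then shows that $s|_U$ comes from $N_1\otimes M$. Flatness of the other two gives
\[T_\cF(M)=\ker\bigl(N_1\otimes M\to\delta(N_1)\otimes M\bigr),\]
which is generically free.

\emph{Step 2: the general case.} By noetherian induction we may assume that $\cF\neq0$ and that the result holds for all proper quotients of $\cF$. Choose an ideal that is maximal among those annihilating a non-zero subsheaf $\cF'\subseteq\cF$. It defines an integral closed substack $\Z$ on which $\cF'$ is torsion-free. Put $\cF''=\cF/\cF'$. We may assume that $\cF''$ is flat over $B$, and that some map $\cO_\X^{\oplus r}\to\cF''$ induces isomorphisms $M^{\oplus r}\to T_{\cF''}(M)$.

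Let $\cF_1=\cF\times_{\cF''}\cO_\X^{\oplus r}$. This is a locally split extension of $\cO_\X^{\oplus r}$ by $\cF'$. Hence $\cF_2=\cF_1|_\Z$ is a locally split extension of $\cO_\Z^{\oplus r}$ by $\cF'$, and $\cF_1=\cF_2\times_{\cO_\Z^{\oplus r}}\cO_\X^{\oplus r}$. Both descriptions of $\cF_1$ remain valid after tensoring with $M$. Therefore
\[T_\cF(M)=T_{\cF_1}(M)\times_{T_{\cO_\X}(M)^{\oplus r}}M^{\oplus r}=T_{\cF_2}(M)\times_{T_{\cO_\Z}(M)^{\oplus r}}M^{\oplus r}.\]
The sheaves $\cF_2$ and $\cO_\Z$ are torsion-free on $\Z$, so Step~1 finishes the proof.
\end{proof}

The last result of this section is the purity argument of Raynaud and Gruson.

\begin{lemma}\label{lem:vanishing}
Let $\X$ be of finite type over a noetherian scheme $T$, and let $v\colon\cE\to\cQ$ be a map of coherent sheaves. Suppose that $\cQ$ is flat over $T$ and that $\supp\cQ\to T$ is universally closed. Then the condition $v_{T'}=0$ on $T$-schemes $T'$ is represented by a closed subscheme of $T$.
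\end{lemma}
\begin{proof}
The question is \'etale local around a point $t\in T$. By \cite[I.3.3]{RG} or \cite[Tag~05KW]{Stacks}, applied to a chart, we may assume that $T$ is affine and that there is a smooth morphism $W\to\X$ from an affine scheme, with image containing $\X_t$, such that $\cQ(W)$ is a projective $\cO(T)$-module. Since $\supp\cQ\to T$ is closed, we can shrink $T$ so that $W$ covers $\supp\cQ$. Write $\cQ(W)$ as a direct summand of a free module. The coordinates of the elements of $v(\cE(W))$ generate the required ideal.
\end{proof}

\section{Formal GAGA for subsheaves}\label{sec:gaga}

In this section $(R,\m)$ is a complete local noetherian ring, $X$ is a separated algebraic space of finite type over $R$, and $\phi\colon\X\to X$ is $\pi_0$-proper. We put $\X_n=\X\otimes_RR/\m^{n+1}$. A \emph{formal sheaf} is an object $\fG=(\cG_n)$ of $\Coh(\wh\X)=\varprojlim\Coh(\X_n)$.

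For an affine scheme $W$ of finite type over $R$, let $\wh W$ be the spectrum of the $\m$-adic completion of $\cO(W)$. Adic completions of excellent rings are excellent \cite{KS}, and the completion maps are regular \cite[Tag~0AH2]{Stacks}. Thus $\wh W\to W$ is regular. For a morphism $W'\to W$ of such schemes, $\wh{W'}\to W'\times_W\wh W$ is a completion map and is also regular. In particular, reducedness and normality ascend along these maps. Given a presentation of $\X$, kernels and cokernels in $\Coh(\wh\X)$ are computed on $\wh U$, and the completion functor is exact.

A \emph{complete point} of $\X$ is a morphism $x\colon\spec C\to\X$ with $C$ noetherian and $\m$-adically complete. It gives a finite $C$-module $x^*\fG=\varprojlim x_n^*\cG_n$, compatibly with homomorphisms of such rings. A \emph{trait} is a complete point where $C$ is a complete discrete valuation ring. We write $x_\eta$ for its generic point, and we say that $\fG$ is \emph{supported at $x$} if $x^*\fG$ has positive rank. For any complete point, every point of $\spec C$ is the image of the generic point of a trait. So traits detect the supports of all the modules $x^*\fG$. Every trait lifts to $\wh U$ after a finite extension.

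\begin{lemma}\label{lem:key}
Let $x,y\colon\spec V\to\X$ be traits with $x_\eta\cong y_\eta$. If $\fG$ is supported at $x$, then it is supported at $y$.
\end{lemma}
\begin{proof}
Since $X$ is separated we have $\phi x=\phi y$. So $x$ and $y$ are sections of $\X\times_X\spec V$. Let $\Y$ be the normalization of the reduced closure of $x_\eta$ in this stack. It is finite over that closure, and both $x$ and $y$ lift to $\Y$. Let $\bar x$ be the geometric point given by an algebraic closure of the fraction field of $V$. The integral closure of $V$ in that field is a test ring. The morphism $\N_{\bar x}\to\Y$ is integral and dominant, hence surjective. Therefore the special fiber $\Y_0$ is connected.

Choose a presentation $W'\rightrightarrows W$ of $\Y$. In this proof, completions are taken at the maximal ideal of $V$; the resulting rings are also $\m$-adically complete. The scheme $\wh W$ is normal, so its irreducible components are disjoint. Let $Z$ be the union of those components that lie in the support of the pullback of $\fG$. The two maps $\wh{W'}\to\wh W$ are flat. So both preimages of $Z$ equal the union of the components of $\wh{W'}$ that lie in the support. Hence the special fiber of $Z$ descends to an open and closed subset of $\Y_0$. Every component of $\wh W$ meets the special fiber, so $Z$ is either empty or all of $\wh W$.

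Let $W_1$ be an affine \'etale cover of $W\times_{\Y,x}\spec V$. It is smooth and surjective over $V$, so the generic fiber of $\wh{W_1}$ is non-empty. The morphism $x_\eta$ to $\Y$ is flat by generic flatness, so this generic fiber is flat over $\wh W$. Its image therefore contains a generic point of $\wh W$. The image lies in the support of the pullback of $\fG$, because $\fG$ is supported at $x$. Thus $Z=\wh W$. Since $y$ lifts to $\wh W$ after a finite extension of $V$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:support}
Let $\fG=(\cG_n)$ be a formal sheaf such that $\phi(\supp\cG_0)$ is proper over $R$. Then there is a closed subset $\Z\subseteq|\X|$ such that $\phi(\Z)$ is proper over $R$ and
\[\supp(x^*\fG)=x^{-1}(\Z)\]
for every complete point $x$.
\end{proposition}
\begin{proof}
We need $\fG$ to be supported at a trait $x$ exactly when $x_\eta\in\Z$. A trait factors through every closed substack containing its generic point. By noetherian induction we may thus assume that $\X$ is integral and that the result holds on all smaller closed substacks. Apply Lemma~\ref{lem:chow}.

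Consider the points of $\wh{P_j}$ that lie over $P^\circ$ and in the support of $w_j^*\fG$. Let $Z_j\subseteq\wh{P_j}$ be their reduced closure. The morphism $\wh{P_{ij}}\to\wh{P_j}$ is regular. So the preimage of $Z_j$ in $\wh{P_{ij}}$ is reduced, and its generic points lie over $P^\circ$. By Lemma~\ref{lem:key}, the preimages of $Z_i$ and $Z_j$ have the same points over $P^\circ$. They are therefore equal as subschemes.

It follows that the $Z_j$ glue to a compatible system of closed subschemes $D_n\subseteq P\otimes_RR/\m^{n+1}$. The scheme $D_0$ lies over $\phi(\supp\cG_0)$, so it is proper over $R$. By Grothendieck's existence theorem \cite[III, 5.1.8]{EGA}, there is a closed subscheme $D\subseteq P$, proper over $R$, whose preimage in each $\wh{P_j}$ is $Z_j$. Either $D=P$, or we can shrink $P^\circ$ so that $D\cap P^\circ=\emptyset$. Let $\X^\circ=w(P^\circ)$, a dense open substack.

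Let $x\colon\spec V\to\X$ be a trait with $x_\eta\in\X^\circ$. After a finite extension of $V$, the point $x_\eta$ lifts to $P^\circ$. As $P\to X$ is proper, the lift extends to a morphism $z\colon\spec V\to P_j$ for some $j$. Apply Lemma~\ref{lem:key} to $x$ and $w_jz$. It shows that $\fG$ is supported at $x$ if and only if $z_\eta\in D$.

If $D\cap P^\circ=\emptyset$, then $\fG$ is supported at no such trait, and we conclude by induction on $\X\setminus\X^\circ$. Suppose that $D=P$. Then $P$ is proper over $R$, and hence so is its image $\phi(\X)$ in $X$. The support of $\fG$ on $\wh U$ contains the preimage of $\X^\circ$, which is dense by flatness. So the support is all of $\wh U$, and we take $\Z=|\X|$.
\end{proof}

\begin{lemma}\label{lem:sub}
Suppose that $X$ is proper over $R$. Let $\cF$ be coherent and let $\fK\subseteq\wh\cF$ be a non-zero formal subsheaf. Then there is a non-zero coherent subsheaf of $\cF$ whose completion lies in $\fK$.
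\end{lemma}
\begin{proof}
Choose an ideal $\cI_0\subseteq\cO_\X$ that is maximal among those annihilating a non-zero formal subsheaf of $\fK$. Replace $\fK$ by that subsheaf, $\X$ by the closed substack defined by $\cI_0$, and $\cF$ by $\shom(\cO_\X/\cI_0,\cF)$. Now no non-zero ideal of $\cO_\X$ annihilates a non-zero formal subsheaf of $\fK$. In particular, a product of two non-zero ideals is non-zero, so $\X$ is integral.

Let $\fQ=(\cQ_n)=\wh\cF/\fK$, and let $p\colon\PP(\cF)\to\X$ be the projection. The structure sheaves of the $\PP(\cQ_n)$ form a formal sheaf on $\PP(\cF)$. By Lemma~\ref{lem:proper} we may apply Proposition~\ref{prop:support} to it. We get a closed substack $\Z\subseteq\PP(\cF)$, which we give the reduced structure. Put
\[\cG=\ker\bigl(\cF\to p_*(\cO(1)|_\Z)\bigr).\]

Let $Q$ be the module on $\wh U$ defined by $\fQ$. The scheme $\PP(\cF)\times_\X\wh U$ is proper over $\wh U$, so each of its points is the image of the generic point of a trait. Hence $\Z\times_\X\wh U$ and $\PP(Q)$ have the same points. The former is reduced, so it equals $\PP(Q)_{\mathrm{red}}$. By flat base change, $\cG(\wh U)$ consists of the linear forms that vanish on $\PP(Q)_{\mathrm{red}}$. Thus $\fK\subseteq\wh\cG$. Equality holds at the generic points of $\wh U$, since the local rings there are fields.

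Now apply Proposition~\ref{prop:support} to $\wh\cG/\fK$. The resulting closed subset is not all of $\X$, and a power $\cI\neq0$ of its ideal annihilates $\wh\cG/\fK$. Then
\[0\neq\cI\fK\subseteq\wh{\cI\cG}\subseteq\fK,\]
so $\cI\cG$ is the required subsheaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Given $\fK\subseteq\wh\cF$, choose a coherent $\cK\subseteq\cF$ that is maximal with $\wh\cK\subseteq\fK$. Lemma~\ref{lem:sub}, applied to $\cF/\cK$, shows that $\fK=\wh\cK$. So the essential image is closed under subobjects and quotients.

As $\X\to\spec R$ is closed, a non-zero coherent sheaf has non-zero completion. The completion functor is exact, so it is faithful and reflects isomorphisms. The graph of a morphism $\wh\cF\to\wh\cG$ is the completion of a subsheaf of $\cF\oplus\cG$. That subsheaf maps isomorphically to $\cF$, and so is itself a graph. Hence the functor is full.
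\end{proof}

\begin{corollary}\label{cor:effective}
Let $X$ be separated, but not necessarily proper. Let $\cF$ be coherent, and let $(\cQ_n)$ be a quotient of $\wh\cF$ such that each $\cQ_n$ is flat over $R/\m^{n+1}$ and $\phi(\supp\cQ_0)$ is proper. Then $(\cQ_n)$ is the completion of an $R$-flat quotient $\cQ$ of $\cF$ such that $\phi(\supp\cQ)$ is proper over $R$.
\end{corollary}
\begin{proof}
Let $\Z$ be given by Proposition~\ref{prop:support}. A power of the ideal of $\phi(\Z)$ annihilates $(\cQ_n)$, and it defines a closed subspace $X'\subseteq X$ that is proper over $R$. Theorem~\ref{thm:C} for $\X\times_XX'$ gives $\cQ$. By the local criterion for flatness, the closed subset of $\supp\cQ$ where $\cQ$ is not flat misses the special fiber. It is empty, since $\supp\cQ\to\spec R$ is closed.
\end{proof}

\section{The good Quot functor is an algebraic space}\label{sec:main}

\begin{definition}
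Let $X$ be an algebraic space that is separated and of finite presentation over a scheme $S$. Let $\phi\colon\X\to X$ be $\pi_0$-proper and let $\cF$ be a finitely presented sheaf on $\X$. The functor $\Quot^\phi(\cF)$ sends an $S$-scheme $T$ to the set of finitely presented $T$-flat quotients $\cQ$ of $\cF_T$ such that $\phi_T(\supp\cQ)$ is proper over $T$.
\end{definition}

By Lemma~\ref{lem:uc}, the support of such a quotient is universally closed over $T$. For openness of versality we use the functor of square-zero extensions, as in \cite{Art} and \cite{Hal}. We describe that functor by $\Hom$ modules alone, so no finiteness of $\operatorname{Ext}$ groups is needed.

\begin{lemma}\label{lem:versal}
If $S=\spec\Lambda$ is of finite type over $\ZZ$, then $H=\Quot^\phi(\cF)$ satisfies conditions (1)--(6) of Theorem~\ref{thm:artin}, and its diagonal is a closed immersion.
\end{lemma}
\begin{proof}
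(1) The sheaf property follows from descent. Flat finitely presented quotients descend along filtered colimits of rings. The closed set $\phi_T(\supp\cQ)$ commutes with base change, and its properness also descends \cite[Appendix~B]{Ryd}. So $H$ is limit preserving.

(2) Two quotients agree if and only if the kernel of each maps to zero in the other. By flatness these kernels commute with base change. By (1) and Lemma~\ref{lem:vanishing}, the diagonal is a closed immersion.

(3) Quotients $\cQ_1$ and $\cQ_2$ with common restriction $\cQ_0$ glue uniquely to the flat quotient $\cQ_1\times_{\cQ_0}\cQ_2$ \cite[\S3]{Sch}.

(4) The tangent space at $\cQ=\cF_k/\cK$ is $\Hom(\cK,\cQ)$. It is finite dimensional by Proposition~\ref{prop:generic} with $B=k$.

(5) This is Corollary~\ref{cor:effective}.

(6) Let $A=C/J$, where $C=\Lambda[t_1,\dots,t_n]$, and let $\xi=(q\colon\cF_A\to\cQ)\in H(A)$. Write also $q$ for the composition $\cF_C\to\cQ$, and let $\cK\subseteq\cF_C$ be its kernel. For an $A$-module $M$, let $L(M)$ be the module of pairs
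\[(j,s)\in\Hom_C(J,M)\times\Hom(\cK,\cQ\otimes_AM)\]
such that $s(af)=q(f)\otimes j(a)$ for all $a\in J$ and all local sections $f$ of $\cF_C$. A $\Lambda$-derivation $\partial\colon C\to M$ gives such a pair: take $j=\partial|_J$, and let $s$ be the restriction to $\cK$ of the map $f\otimes c\mapsto q(f)\otimes\partial c$ on $\cF\otimes_\Lambda C$. Put
\[\Ex(M)=\coker\bigl(\operatorname{Der}_\Lambda(C,M)\to L(M)\bigr).\]
This functor commutes with localization.

Suppose we are given $A\to R$, a square-zero extension $R'\to R$ of $\Lambda$-algebras with kernel $M$, and a lift $\xi'=(\cF_{R'}\to\cQ')$ of $\xi_R$. By flatness, the kernel of $\cQ'\to\cQ_R$ is $\cQ\otimes_AM$. Choose a lift $\psi\colon C\to R'$. Restricting $\psi$ to $J$ and $\cF_C\to\cQ'$ to $\cK$ gives an element of $L(M)$. It vanishes exactly when $\psi$ factors through $A$ and carries $\xi$ to $\xi'$. Changing $\psi$ by a derivation changes the element by the corresponding pair. So its class in $\Ex(M)$ vanishes if and only if $A\to R$ has a lift carrying $\xi$ to $\xi'$. In particular:
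\begin{enumerate}
\item[(a)] if $\Ex(\kappa(u))=0$ for a closed point $u$, then $\xi$ is versal at $u$.
\end{enumerate}

Every $(j,s)\in L(M)$ arises in this way with $R=A$. Indeed, take
\[R'=\frac{C\oplus M}{\{(a,-j(a)):a\in J\}},\qquad\cQ'=\frac{\cF_C\oplus(\cQ\otimes M)}{\{(f,-s(f)):f\in\cK\}},\]
where $M^2=0$. The relation between $j$ and $s$ makes $\cQ'$ a quotient of $\cF_{R'}$. It is an extension of $\cQ$ by $\cQ\otimes M$, and is flat by the local criterion.

Suppose that $\xi$ is versal at $u_0$ and that $M$ is finite. By (2), the fiber product $\spec A\times_H\spec R'$ is a scheme of finite type over $R'$. By versality it is smooth over $R'$ at $(u_0,u_0)$ \cite[Tag~02HX]{Stacks}. Its diagonal section over $\spec A$ therefore extends to a neighborhood of $u_0$ in $\spec R'$. This means that the class of $(j,s)$ vanishes near $u_0$. Thus:
\begin{enumerate}
\item[(b)] if $\xi$ is versal at $u_0$, then $\Ex(M)_{u_0}=0$ for all finite $M$.
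\end{enumerate}

Suppose now that $\xi$ is versal at $u_0$, and that $u_0$ lies in the closure of the set of non-versal closed points. Let $\spec B$ be a reduced irreducible component of that closure through $u_0$. The non-versal points are dense in $\spec B$. On $B$-modules we have
\[L(M)=\Hom_C(J,M)\times_{\Hom(J\otimes_C\cF_C,\,\cQ\otimes M)}\Hom(\cK,\cQ\otimes M).\]
By Proposition~\ref{prop:generic} this is generically free, and hence so is $\Ex$. By (b) with $M=B$, the rank of $\Ex$ is zero. By (a), the element $\xi$ is then versal at all closed points of a dense open subset of $\spec B$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
For any scheme $S$, the functor $\Quot^\phi(\cF)$ is an algebraic space that is separated and locally of finite presentation over $S$.
\end{theorem}
\begin{proof}
We may assume that $S$ is affine. Then $\X\to X$ and $\cF$ descend to an affine scheme $S_0$ of finite type over $\ZZ$, with the model $X_0$ of $X$ separated. Apply Proposition~\ref{prop:approx} over an affine \'etale cover of $X_0$. It shows that $S_0$ can be chosen so that the model of $\phi$ is $\pi_0$-proper. The functor commutes with base change, so the result follows from Lemma~\ref{lem:versal} and Theorem~\ref{thm:artin}.
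\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $S$ is affine. There is a closed immersion of $X$ into a separated algebraic space $X'$ of finite presentation over $S$ \cite[Theorem~D]{Ryd}. The morphism $\phi'\colon\X\to X'$ is of finite presentation, adequately affine and universally closed. It is $\pi_0$-proper by Lemma~\ref{lem:adequate}. Since $\GoodQuot_\X(\cF)=\Quot^{\phi'}(\cF)$ and $\GoodHilb_\X=\GoodQuot_\X(\cO_\X)$, Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm:main} for $\X_{S'}\to S'$. Assume (2). The functors there are limit preserving, hence locally of finite presentation. Given a test ring $V$ and a point $x$, let $\cF$ be the push-forward of $\cO_{\N_x}$ to $\X_V$. By Lemma~\ref{lem:N} it is non-zero, finitely presented and flat over $V$.

The zero quotient is a formally \'etale section of $\Quot(\cF)\to\spec V$, hence an open immersion. If $\Lim(x)$ were empty, the section given by $\cF$ itself would map the closed point, and so all of $\spec V$, into this open subspace. That would force $\cF=0$. Thus $\X\to S$ is universally closed by Lemma~\ref{lem:uc}.

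It follows that the quotients $\cQ$ for which $\cF_T\to\cQ$ is an isomorphism form an open subspace of $\Quot(\cO\oplus\cF)$. This subspace represents $T\mapsto\Gamma(\N_x\times_VT,\cO)$. The equalizer of the identity and the squaring map is the functor of idempotents. It is an algebraic space that is locally of finite presentation and formally \'etale over $V$, hence \'etale. As $V$ is strictly henselian, every idempotent on $\Lim(x)$ lifts to an idempotent of $\Gamma(\N_x,\cO)\subseteq K$. So $\Lim(x)$ is connected.
\end{proof}

The converse to Theorem~\ref{thm:A} adapts the idea of \cite{LS}.

\begin{proposition}\label{prop:converse}
Let $\X$ be of finite type over a noetherian scheme $S$, with a good moduli space $X$. If $\GoodHilb_\X$ is an algebraic space, then $X\to S$ is separated.
\end{proposition}
\begin{proof}
The space $X$ is quasi-separated and of finite type over $S$. Let $V$ be a complete discrete valuation ring over $S$, with truncations $V_n$, and let $a,b\in X(V)$ agree generically. We must show that $a=b$. Recall that $Y(V)=\varprojlim Y(V_n)$ for every algebraic space $Y$ \cite[Tag~07X8]{Stacks}.

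Let $\Z\subseteq\X\times_{X,a}\spec V$ be the schematic closure of the generic fiber. It is flat over $V$, with good moduli space $\spec V$. The sections $a_n\colon\spec V_n\to X_{V_n}$ are closed immersions, as $V_n$ is artinian. So the $\Z_{V_n}$ are compatible elements of $\GoodHilb_\X(V_n)$, and they come from some $\Z'\in\GoodHilb_\X(V)$. The good moduli space $Z'\subseteq X_V$ of $\Z'$ is proper over $V$, and $Z'_{V_n}$ is the image of $a_n$ for all $n$. Thus $Z'\to\spec V$ is finite, and then an isomorphism. The section it defines is $a$. Since $Z'$ is closed in $X_V$, the section $b$ also factors through $Z'$, so $b=a$.
\end{proof}

\section{Hilbert functions and projectivity}\label{sec:proj}

We keep the assumptions of Theorem~\ref{thm:D}. Fix a set $\mathbf E$ of vector bundles on $\X$ such that every coherent sheaf is a quotient of a member of $\mathbf E$. For a field $k$ over $S$, their pullbacks have the same property on $\X_k$, since $\X_k\to\X$ is quasi-affine. For $\cE\in\mathbf E$ put
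\[\Phi_\cE(\cQ)=\phi_*(\cE^\vee\otimes\cQ).\]
This functor is exact, commutes with base change, and preserves coherence and flatness over the base \cite[Propositions~4.5, 4.7 and Theorem~4.16]{Alp13}.

\begin{definition}
Let $\cQ$ be a coherent sheaf on $\X_k$ with $\phi_k(\supp\cQ)$ proper. Its \emph{Hilbert function} sends $\cE\in\mathbf E$ to the Hilbert polynomial of $\Phi_\cE(\cQ)$. For a function $h\colon\mathbf E\to\mathbb Q[t]$, we let $\Quot^h_\X(\cF)\subseteq\GoodQuot_\X(\cF)$ be the subfunctor of quotients all of whose fibers have Hilbert function $h$.
\end{definition}

Hilbert functions are constant in connected flat families. So $\Quot^h_\X(\cF)$ is a union of connected components of the locally noetherian space $\GoodQuot_\X(\cF)$.

For example, let $\X=[\spec A/G]$ with $G$ linearly reductive over a field, and let $\mathbf E$ consist of the bundles given by representations of $G$. Then $h$ records the multiplicities of the irreducible representations, and $\Quot^h_\X(\cO_\X)$ is the invariant Hilbert scheme of \cite{AB}. For diagonalizable $G$ it is the multigraded Hilbert scheme of \cite{HS}.

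We will show that finitely many members of $\mathbf E$ determine all quotients with Hilbert function $h$. The compactness argument is in the spirit of Artin and Zhang's treatment of graded modules \cite{AZ}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Write $H=\Quot^h_\X(\cF)$. Let $G_\cE$ be Grothendieck's scheme of properly supported quotients of $\Phi_\cE(\cF)$ with Hilbert polynomial $h(\cE)$. It is quasi-projective over $S$, and projective if $X$ is \cite{Gro}. Let $\cK_\cE$ be its universal kernel. Fix a surjection $\cE_0\to\cF$ with $\cE_0\in\mathbf E$. For every coherent quotient $\cQ$ of a base change of $\cF$, the surjection $\cE_0\to\cQ$ is a section of $\Phi_{\cE_0}(\cQ)$. Hence
\begin{equation}\label{eq:supp}
\phi(\supp\cQ)=\supp\Phi_{\cE_0}(\cQ).
\end{equation}

For a finite subset $I\subseteq\mathbf E$ containing $\cE_0$, let $G_I$ be the product over $S$ of the $G_\cE$ with $\cE\in I$. The functors $\Phi_\cE$ define a morphism $\gamma_I\colon H\to G_I$. On $\X_{G_I}$ put
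\[\cQ_I=\coker\Bigl(\bigoplus_{\cE\in I}\cE\otimes\phi^*\cK_\cE\to\cF_{G_I}\Bigr).\]
For $\cE\in I$, the sheaf $\Phi_\cE(\cQ_I)$ is a quotient of the universal quotient of $\Phi_\cE(\cF)$. So $\phi(\supp\cQ_I)$ is proper over $G_I$ by \eqref{eq:supp}. For a point $q=(\cF_T\to\cQ)$ of $H$ there is a surjection $\gamma_I(q)^*\cQ_I\to\cQ$, and it becomes an isomorphism after applying $\Phi_\cE$ for $\cE\in I$. Call $q$ \emph{$I$-determined} if this surjection is itself an isomorphism. The property persists when $I$ is enlarged.

\emph{Step 1: for some $I$, all field-valued points are $I$-determined.} Suppose not. Consider the images in $|G_I|$ of the field-valued points that are not $I$-determined, and let $B_I$ be their closure in the constructible topology. The $B_I$ form an inverse system of non-empty compact Hausdorff spaces. So there are a field $k$ and compatible points $g_I\in G_I(k)$ with image in $B_I$. Since $\cF_k$ is noetherian, the quotients $g_I^*\cQ_I$ are equal to a fixed quotient $\cQ$ for all $I$ containing some $I_0$.

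Given $\cE\in\mathbf E$, take $I\supseteq I_0\cup\{\cE\}$. By generic flatness, the locus in $G_I$ where $\Phi_\cE(\cQ_I)$ has Hilbert polynomial $h(\cE)$ is constructible. It contains the image of $\gamma_I$, hence $B_I$. So $\cQ$ has Hilbert function $h$.

By generic flatness again, $g_{I_0}$ lies in a connected locally closed subscheme $T\subseteq G_{I_0}$ over which $\cQ_{I_0}$ is flat. All fibers over $T$ have Hilbert function $h$. As $T$ is open in the constructible topology, it contains $\gamma_{I_0}(q)$ for some field-valued point $q$ that is not $I_0$-determined. The surjection attached to $q$ then has a non-zero kernel with Hilbert function zero. This kernel is annihilated by every $\Phi_\cE$, although it is a quotient of a member of $\mathbf E$. That is a contradiction.

\emph{Step 2: for such an $I$, the morphism $\gamma_I$ is a closed immersion.} By flatness, being $I$-determined can be checked on fibers. So every point of $H$ is $I$-determined, and $\gamma_I$ is a monomorphism. Partition $G_I$ into finitely many connected locally closed subschemes over which $\cQ_I$ is flat. Those with Hilbert function $h$ map to $H$, and their images cover it. Hence $H$ is of finite type over $S$.

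We claim that $H\to G_{\cE_0}$ is proper. Let $V$ be a discrete valuation ring over $G_{\cE_0}$, and suppose its generic point is lifted to $H$. The corresponding quotient extends uniquely to a $V$-flat quotient $\cQ$ of $\cF_V$. Then $\Phi_{\cE_0}(\cQ)$ is a flat quotient of $\Phi_{\cE_0}(\cF_V)$ that agrees generically with the given one, so the two are equal. By \eqref{eq:supp} we get $\cQ\in H(V)$, which proves the claim. As $G_I\to G_{\cE_0}$ is separated, $\gamma_I$ is a proper monomorphism, hence a closed immersion.
\end{proof}

If $\cO_\X\in\mathbf E$, we may take $\cF=\cE_0=\cO_\X$. The proof then also shows that the morphism $\Z\mapsto\phi(\Z)$ from $\Quot^h_\X(\cO_\X)$ to the Hilbert scheme of $X$ is projective. We end by showing that boundedness can fail without the resolution property.

\begin{example}\label{ex:unbounded}
Let $C$ be a nodal cubic over an algebraically closed field. Let $\widetilde C\to C$ be its \'etale $\ZZ$-cover, a chain of lines $L_n$, with generator $\sigma$ such that $\sigma(L_n)=L_{n+1}$. Let $\ZZ$ act on $\widetilde C\times\PP^1\times B\mathbb G_m$ by
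\[(c,p,\cL)\mapsto\bigl(\sigma c,\,p,\,\cL\otimes p^*\cO(-1)\bigr).\]
The quotient $\Y$ is a $\mathbb G_m$-gerbe over the projective surface $X=C\times\PP^1$. The sheaf $\bigoplus_n\cO_{L_n}\boxtimes\cO(n)^{\oplus2}\boxtimes\cL$ descends to a coherent sheaf $\mathcal M$ of weight one on $\Y$. Let $\X=\spec_\Y(\cO\oplus\mathcal M)$ be the trivial square-zero extension. It has affine diagonal and good moduli space $X$.

A point $c\in\widetilde C$ and a surjection $\mathcal M|_{c\times\PP^1\times B\mathbb G_m}\to\cO\boxtimes\cL$ define a point of $\GoodHilb_\X$, and this works in families. For each $n\leq0$ choose a surjection $u_n\colon\cO(n)^{\oplus2}\to\cO$ on $\PP^1$. It gives a family parametrized by $c\in L_n$. At the node $L_n\cap L_{n-1}$, the surjections $(au_n,bu_{n-1})$ with $[a:b]\in\PP^1$ join two consecutive families. So all these points lie in one connected component $H$ of $\GoodHilb_\X$.

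Fix a smooth point $c\in C$, with lifts $c_n\in L_n$, and let $\X_c$ be the fiber of $\X$ over $c$. The points $(c_n,u_n)$ lie in the closed subspace $\GoodHilb_{\X_c}$. In the trivialization of the gerbe given by $c_0$, the weight one part of the structure sheaf of $(c_n,u_n)$ has degree $-n$. These points therefore lie in different connected components of $\GoodHilb_{\X_c}$. Hence $H$ is not quasi-compact.
\end{example}

\end{document}
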